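# Scalar field theories in a three-dimensional noncommutative space-time: the commutative limit to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the commutative limit of scalar field theory in the space-time $[\hat x^\mu,\hat x^\nu]=2i\ell\,\epsilon^{\mu\nu\rho}\hat x_\rho$ to all orders of perturbation theory. Its non-planar diagrams are known to violate momentum conservation at one loop, even as $\ell\to0$. We prove that two quadratic counterterms make every Green function converge to that of ordinary $\phi^4_3$ theory, without extra fields or braided statistics. This holds in Euclidean signature, and in Lorentzian signature at fixed Zimmermann parameter $\epsilon$. In Euclidean signature we also find the limit when the second counterterm is only a mass shift. It is $\phi^4_3$ theory with an explicit anomaly, the sum of a function of the angular momentum and a logarithmic potential. The anomaly arises at two loops and has no higher corrections.

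## 1 Introduction

A field theory in a noncommutative space-time should reproduce ordinary physics when the length scale $\ell$ of the noncommutativity is small. Loops can spoil this, because their momenta reach the scale $1/\ell$. Imai and Sasakura [1] found a striking example for the algebra

$$[\hat x^\mu,\hat x^\nu]=2i\ell\,\epsilon^{\mu\nu\rho}\hat x_\rho .$$

There the non-planar one-loop self-energy changes the direction of the momentum, and the effect persists as $\ell\to0$. They proposed a cure with infinitely many tensor fields, and left renormalisation beyond one loop open.

Later work has taken two routes. One changes the quantisation by giving the fields braided statistics, which yields a deformed translational symmetry [2, 3, 4]. The other keeps ordinary statistics and studies the one-loop functions of this and related models [5, 6, 7, 8]. Finiteness to all orders at fixed $\ell$ is known for a gauge model [9]. To our knowledge, the commutative limit of the theory with ordinary statistics has not been determined beyond one loop.

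The closest results concern the two-dimensional fuzzy sphere. Chu, Madore and Steinacker [10] found a one-loop "noncommutative anomaly" there. Dolan, O'Connor and Prešnajder [11] removed it by Wick ordering, and pointed out the difficulty of higher dimensions, where further diagrams diverge. We take Wick ordering from them, and show that in three dimensions it does not suffice. A commutative limit on Moyal space was constructed in [12].

We obtain two results, both to all orders in the coupling $\lambda$.

**(A)** In either signature, Wick ordering and one quadratic counterterm of order $\lambda^2$ make all Green functions converge to those of ordinary $\phi^4_3$ theory. Momentum conservation is thus restored in the limit. For the cubic interaction Wick ordering alone suffices.

**(B)** In Euclidean signature, suppose that the second counterterm is just the mass shift $\frac{\lambda^2}{128\pi^2}\log\frac{2}{3\ell m}$. The limit still exists. It is $\phi^4_3$ theory with the operator

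$$\frac{\lambda^2}{96\pi^2}\left[\frac13\,\beta(L)+\frac14\log\frac{|x|}{r_0}\right]\tag{1.1}$$

added to $p^2+m^2$. Here $L$ is the orbital angular momentum, $\gamma$ is Euler's constant, and

$$\beta(j)=\sum_{n=1}^{j}\frac{2}{2n-1}-\frac{2j}{2j+1},\qquad r_0=\frac{e^{1-\gamma}}{6m}.\tag{1.2}$$

We also give a counterterm in closed form which cancels (1.1). In Lorentzian signature we use Zimmermann's $i\epsilon$-prescription [13] and take $\ell\to0$ before $\epsilon\to0$.

Sections 2 and 3 describe the momentum space and the Feynman rules. Section 4 establishes bounds for arbitrary diagrams, uniformly in $\ell$, and section 5 deduces (A). Section 6 computes the one- and two-loop self-energies, and section 7 proves (B). Section 8 contains a summary and the remaining questions.

## 2 Momentum space

In this section we recall the group structure of the momenta and derive some elementary inequalities.

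### 2.1 The group and the propagator

Plane waves form the group $SU(2)$ in Euclidean signature and $SL(2,\mathbb R)$ in Lorentzian signature. As in [1], an element is a pair $g=(w,p)$, where $p$ is the momentum and

$$w^2=1\mp\ell^2p^2,\qquad w(gg')=ww'\mp\ell^2p\cdot p',\qquad p(gg')=wp'+w'p-\ell\,p\times p'.\tag{2.1}$$

The upper sign is Euclidean. In the Lorentzian case $p^2=-p_0^2+\vec p^{\,2}$. Following [2, 3], we identify $g$ with $-g$ and call the quotient $G$. The original double cover is treated at the end of section 5.

With $w\ge0$, the Haar measure is $dg=d^3p/[(2\pi)^3w]$, and $\delta(g)$ refers to this measure. In both signatures $|g|$ denotes the Euclidean length of $p(g)$. The propagators are, for $m>0$ and $\epsilon>0$,

$$C(g)=\frac1{p^2+m^2}\quad\text{and}\quad C(g)=\frac{-i}{-p_0^2+(1-i\epsilon)(\vec p^{\,2}+m^2)}.\tag{2.2}$$

We set $m=1$ except in final formulae, take $\ell\le\frac12$, and write $\langle g\rangle=1+|g|$. The symbol $\lesssim$ hides a constant which may depend on $\epsilon$, the diagram and the test functions, but not on $\ell$. In particular $|C(g)|\lesssim\langle g\rangle^{-2}$.

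### 2.2 Some inequalities

At fixed $\vec p$ the integral $\int dp_0/w$ equals $\pi/\ell$ whenever its range is non-empty. Also $w\ge\sqrt3/2$ for $|g|\le1/(2\ell)$. Hence

$$\mathrm{vol}\{|g|\le M\}\lesssim\min(M^3,M^2/\ell),\tag{2.3}$$

and therefore

$$\int dg\,\langle g\rangle^{-3-\alpha}\lesssim1\quad(\alpha>0),\qquad\int dg\,\langle g\rangle^{-3}\lesssim\log\frac1\ell.\tag{2.4}$$

For $w(h)\ge0$ we have $|w(h)-1|\le\ell|h|$. So (2.1) gives

$$|p(gh)-p(g)|\le|h|\,(1+3\ell|g|).\tag{2.5}$$

The denominators in (2.2) are even quadratic polynomials, so $|C(p)-C(p')|\lesssim|p-p'|\min(\langle p\rangle,\langle p'\rangle)^{-3}$. Let $g'=gh$ and $r=\min(\langle g\rangle,\langle g'\rangle)$. Applying (2.5) to whichever of $g,g'$ is smaller, we find

$$|C(g')-C(g)|\lesssim r^{-2}\min\{1,\ |h|(r^{-1}+\ell)\}.\tag{2.6}$$

Finally, for $1\le x_1\le x_2\le x_3$, $0\le\alpha\le1$ and any $i$,

$$(x_1x_2x_3)^{-2}x_i^{-\alpha}\le(x_1x_2)^{-3-\alpha/3}\,x_3^{-\alpha/3}.\tag{2.7}$$

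This follows from $x_i\ge x_1$ and $x_3^{\,2}\ge x_1^{1-2\alpha/3}x_2^{1+\alpha/3}x_3^{\alpha/3}$.

## 3 Action and Feynman rules

In this section we define the Green functions and isolate the one subdiagram that needs a subtraction.

### 3.1 Green functions

Let $(\phi,\psi)=\int dg\,\phi(g^{-1})\psi(g)$. We use the weight $e^{-S}$ with

$$S=\frac12\Big(\phi,\Big[C^{-1}+\frac{\lambda^2}{6}Z\Big]\phi\Big)+\frac\lambda{4!}\int\prod_{i=1}^4dg_i\;\delta(g_1g_2g_3g_4):\!\phi(g_1)\phi(g_2)\phi(g_3)\phi(g_4)\!:\,.\tag{3.1}$$

In Lorentzian signature $\lambda$ is $i$ times the physical coupling. The operator $Z$ is a counterterm to be chosen. Wick ordering deletes all lines that join a vertex to itself. It is equivalent to a quadratic counterterm of order $\lambda$, which in the Lorentzian case needs a cut-off that disappears with those lines.

We consider the connected Green functions of $\phi(f)=\int dg\,f(p(g))\phi(g)$ with $f\in C_c^\infty(\mathbb R^3)$. Convergence always means convergence of each Taylor coefficient in $\lambda$ of these functions.

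In a diagram, each line carries $g_e\in G$ and a factor $C(g_e)$, and external lines also carry a test function. Each vertex gives $\delta(W_i)$, where $W_i$ is an ordered product in which every incident line occurs once. The quartic vertex is averaged over the orderings, so the symmetry factors are the ordinary ones.

To define the integral, choose a spanning tree and one external line as its root, and solve the constraints starting from the leaves. The change of variables from the tree and root momenta to the $W_i$ is triangular. It preserves the Haar measure, because $G$ is unimodular. Replacing $\delta$ by an approximate identity then shows that the resulting measure does not depend on the tree.

### 3.2 The sunset diagrams

Two vertices joined by three lines form a sunset. With internal momenta $a,b$ and $c=(ab)^{-1}h$, it acts as $\frac{\lambda^2}6\Sigma$, where

$$(\Sigma F)(h)=\frac16\sum_\pi\int da\,db\;C(a)C(b)C(c)\,F(\pi).\tag{3.2}$$

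Here $\pi$ runs over the six ordered products of $a,b,c$. Each has the form $\pi=q\,v^{-1}hv$:

| $\pi$ | $abc$ | $bca$ | $cab$ | $bac$ | $acb$ | $cba$ |
|---|---|---|---|---|---|---|
| $q$ | $1$ | $1$ | $1$ | $bab^{-1}a^{-1}$ | $ab^{-1}a^{-1}b$ | $b^{-1}a^{-1}ba$ |
| $v$ | $1$ | $a$ | $ab$ | $1$ | $b$ | $ba$ |

The first diagram is planar. The next two rotate or boost the momentum. The last three have genus one, and also shift the momentum by a group commutator. The same form holds, with other words $q,v$, if $a$ or $b$ is eliminated instead of $c$.

Define $(T_{q,v}F)(h)=F(q\,v^{-1}hv)$, and let $O$ be the linear map with $p(v^{-1}hv)=O\,p(h)$. We also write $T_{q,O}$ for this operator. At $\ell=0$ it means $F(p)\mapsto F(q+Op)$. Put

$$d\nu=C(a)C(b)C(ab)\,da\,db,\qquad\Sigma^0=\frac16\sum_\pi\int d\nu\;T_{q_\pi,v_\pi}.\tag{3.3}$$

Then $\Sigma-\Sigma^0=\frac16\sum_\pi R_\pi$, where

$$(R_\pi F)(h)=\int da\,db\;k(a,b,h)\,F(\pi),\qquad k=C(a)C(b)\,[C(c)-C(ab)].\tag{3.4}$$

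Distinct sunsets have no vertex in common. We may therefore collapse each one to a two-valent vertex and combine it with the counterterm. The Green functions become sums over *reduced diagrams*, which have no self-loops and no triple lines. Each two-valent vertex carries $\frac{\lambda^2}6(\Sigma-Z)$, averaged over its two orientations.

## 4 Diagrams with an arbitrary number of loops

In this section we consider a connected reduced diagram with external lines, in which each two-valent vertex carries either some $R_\pi$ or a single operator $T_{q,v}$. We show that its amplitude $A_\ell$ is bounded uniformly in $\ell$ and in all the $(q,v)$, and that it has the expected limit. We fix $\sigma=1/20$.

### 4.1 Power counting

Suppose first that there are only $T$-vertices. With the external momenta in a bounded set, we claim that

$$\int\prod_e dg_e\prod_i\delta(W_i)\prod_{e\ \mathrm{internal}}\langle g_e\rangle^{-2+3\sigma}\lesssim1.\tag{4.1}$$

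We adapt the standard multiscale argument [14]. The analogous result for lattice integrals is in [15].

A connected subdiagram with $V$ vertices and $I$ lines has a non-zero even number of free legs, so $2I\le4V-2$. For $V\ge3$ this gives $2I\le5V-5$. The same inequality holds for $V=2$ and $V=1$, because triple lines and self-loops are absent. Thus the number of loops $l=I-V+1$ satisfies

$$3l\le\tfrac95I.\tag{4.2}$$

By additivity, (4.2) holds for disconnected subdiagrams too.

Divide the integral into sectors $2^{n_e}\le\langle g_e\rangle<2^{n_e+1}$, and let $H_n$ consist of the internal lines with $n_e\ge n$. In each sector, build a spanning tree $\mathcal T$ by examining the lines in decreasing order of $n_e$ and keeping those that create no loop. Exactly $l(H_n)$ lines of $H_n$ then lie outside $\mathcal T$.

Integrating over the tree and root momenta uses up the $\delta$-functions, whatever the orderings and the $(q,v)$. By (2.3) and (4.2), the measure of the sector is at most a constant times

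$$\prod_{e\notin\mathcal T}2^{3n_e}=\prod_{n\ge1}2^{3l(H_n)}\le\prod_e2^{9n_e/5}.$$

Since $2-3\sigma>9/5$, the sum over sectors converges. This proves (4.1). The proof is unchanged if each $\delta$ is replaced by a non-negative function of unit integral.

### 4.2 The subtracted sunset

We next show that there is a probability measure $\mathsf P$, independent of $h$, such that for all $F\ge0$

$$\int da\,db\;|k(a,b,h)|\,F(\pi)\lesssim\langle h\rangle^\sigma\int d\mathsf P(q,v)\,(T_{q,v}F)(h).\tag{4.3}$$

From (2.6) and $\min(1,x)\le x^\sigma$,

$$|k|\lesssim\langle h\rangle^\sigma\sum_{z=c,\,ab}\langle a\rangle^{-2}\langle b\rangle^{-2}\langle z\rangle^{-2}\big(\langle z\rangle^{-\sigma}+\ell^\sigma\big).$$

In each term, split the integral according to which of $a,b,z$ is largest. Use the other two as variables, which preserves the Haar measure at fixed $h$. By (2.7), the weight is bounded by a function of those two variables alone. By (2.4), its integral is $\lesssim1+\ell^\sigma\log^2\ell\lesssim1$. In every region $\pi=q\,v^{-1}hv$, with $q$ and $v$ depending only on the two variables. This gives (4.3).

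Now smooth all the $\delta$-functions, apply (4.3) at each $R$-vertex, use (4.1), and remove the smoothing by Fatou's lemma. A line receives at most two factors $\langle g_e\rangle^\sigma$ from its ends, so one such factor is left to spare. We obtain

$$\int\big|\text{integrand of }A_\ell\big|\ \prod_e\langle g_e\rangle^\sigma\lesssim1,\tag{4.4}$$

where $e$ runs over the lines of the reduced diagram.

The same argument with $\alpha=0$ in (2.7) bounds $\Sigma$ and $\Sigma^0$ separately, with a factor $\log^2\ell$. Hence at fixed $\ell$ all Wick-ordered diagrams converge absolutely, also in Lorentzian signature.

### 4.3 The limit

Let $A_\ell^\Lambda$ be the amplitude with a factor $\psi(|g_e|/\Lambda)$ on every line. Here $0\le\psi\le1$ is a Lipschitz function, equal to 1 on $[0,1]$ and 0 on $[2,\infty)$. By (4.4),

$$|A_\ell-A_\ell^\Lambda|\lesssim\Lambda^{-\sigma}.\tag{4.5}$$

For $|h|\lesssim\Lambda$, equation (2.5) gives $\langle ab\rangle\lesssim\Lambda\langle c\rangle$. Then (2.6) yields

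$$|k|\lesssim\Lambda^4\langle a\rangle^{-2}\langle b\rangle^{-2}\big(\langle ab\rangle^{-3}+\ell\langle ab\rangle^{-2}\big).\tag{4.6}$$

By (2.7) and (2.4), the right side has bounded integral at fixed $\Lambda$. The part with $\max(|a|,|b|)>M$ is $\lesssim\Lambda^4(M^{-1/3}+\ell\log^2\ell)$.

Suppose that $p(q)$ and $O$ converge at every $T$-vertex as $\ell\to0$. Once $\Lambda$ and $M$ are fixed, all integration variables are bounded. On that region the group law (2.1) tends uniformly to addition and $w$ tends to 1, so the integrand converges uniformly. Taking $\ell\to0$, then $M\to\infty$, then $\Lambda\to\infty$, we obtain

$$\lim_{\ell\to0}A_\ell=A_0.\tag{4.7}$$

Here $A_0$ is the amplitude with additive momenta, which obeys the same bounds. In it a $T$-vertex acts by $p\mapsto q+Op$, and every $R_\pi$ is multiplication by

$$\int\frac{d^3a\,d^3b}{(2\pi)^6}\,C(a)C(b)\,[C(p-a-b)-C(a+b)].\tag{4.8}$$

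## 5 Translational symmetry

We can now prove (A). Choose

$$Z=\Sigma^0.\tag{5.1}$$

Every two-valent vertex is then an average of the $R_\pi$, so (4.7) applies to every reduced diagram. The limit does not depend on the orderings at the vertices. It is the ordinary Feynman integral, with each sunset subtracted at zero momentum as in (4.8).

**Thus all Green functions of (3.1) with the counterterm (5.1) converge to those of Wick-ordered $\phi^4_3$ theory, renormalised at zero momentum.** The limits conserve momentum exactly. In Lorentzian signature this holds for every $\epsilon>0$. Removing $\epsilon$ afterwards is the classical problem treated in [13].

For the Wick-ordered cubic interaction, a connected subdiagram has $2I\le3V-1\le4V-2$. There are no triple lines in a connected diagram with external legs. Hence (4.2) holds, and every diagram tends to its commutative value with no further counterterm. In this order of limits, the non-planar cubic diagram of [1] therefore conserves momentum after smearing.

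Lastly, suppose that $g$ and $-g$ are not identified, as in [1]. Since $-1$ is central, the convolution of an even and an odd function vanishes, and the action splits into an even and an odd sector. The even sector is our model, up to normalisation. The odd sector differs only by signs at the vertices, which equal $+1$ on bounded momenta when $\ell$ is small. Section 4 used only absolute values and bounded momenta. So (A) holds in both sectors, and the limit consists of two independent copies of the ordinary theory.

## 6 One- and two-loop computation

From now on the signature is Euclidean, so $G=SO(3)$. In this section we evaluate the tadpole and the six terms of $\Sigma^0$.

Put $\ell|g|=\sin\theta$ with $0\le\theta\le\pi/2$. Conjugation by $g$ is a rotation $O_g$ through the angle $2\theta$, and $|g|=\|O_g-1\|/(2\ell)$. Consequently $|g^{-1}h|$ is a bi-invariant metric, and

$$|h^{-1}v^{-1}hv|\le2|h|\,\|O_v-1\|.\tag{6.1}$$

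We use the Haar measure and a second invariant measure $\varpi$,

$$dg=\frac{\sin^2\theta\,d\theta}{2\pi^2\ell^3}\frac{d\Omega}{4\pi},\qquad d\varpi=\frac{d\theta}{\sin\theta}\frac{d\Omega}{4\pi}=\frac{d^3p}{4\pi|p|^3w}.$$

Let $L$ be the spin under conjugation, which is the orbital angular momentum. Let $J$ be the spin under left translation, so that $\hat x^2=4\ell^2J(J+1)$.

### 6.1 The tadpole and the planar sunset

Set $\sinh\mu=\ell m$ and $\chi_j=\sin[(2j+1)\theta]/\sin\theta$. Summing a geometric series gives

$$C=\frac{2\ell^2}{\cosh\mu}\sum_{j=0}^\infty e^{-(2j+1)\mu}\chi_j.$$

Expansions of this type appear in [2], and the one-loop bubble is studied in [1, 16]. Using $\chi_j*\chi_{j'}=\delta_{jj'}\chi_j/[8\pi\ell^3(2j+1)]$, we find

$$t_j\equiv\int dg\,C\,\frac{\chi_j}{2j+1}=\frac{e^{-(2j+1)\mu}}{4\pi\ell(2j+1)\cosh\mu},\tag{6.2}$$

$$(C*C)(g)=\frac{1}{4\pi|g|\cosh^2\mu}\arctan\frac{|g|}{2m\cosh\mu},\tag{6.3}$$

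$$N\equiv\nu(G^2)=\frac{\log\coth(3\mu/2)}{16\pi^2\cosh^3\mu}=\frac1{16\pi^2}\log\frac2{3\ell m}+o(1).\tag{6.4}$$

The planar term of $\Sigma^0$ is $N/6$. Wick ordering amounts to adding $-\frac\lambda6(2t_0+t_L)$ to $C^{-1}$. Since $t_0-t_1$ diverges like $1/\ell$, no function of $p^2$ could replace this counterterm.

### 6.2 The sunsets that rotate the momentum

Under $\nu$, both $a$ and $ab$ are distributed as $C\,(C*C)\,dg$. By (6.3) this measure equals

$$\frac{|g|^2}{|g|^2+1}\,\frac{2}{\pi\cosh^2\mu}\arctan\Big(\frac{|g|}{2\cosh\mu}\Big)\,\frac{d\varpi}{16\pi^2}.\tag{6.5}$$

The factor in front of $d\varpi/16\pi^2$ is at most 1. It equals $1+O(1/|g|)$ for $|g|\ge1$, so it tends to 1 at fixed $\theta$.

We have $2j+1-\chi_j=4\sum_{n=1}^j\sin^2n\theta$ and $\sin^2n\theta=\sin\theta\sum_{i=1}^n\sin(2i-1)\theta$. These identities give $\int d\varpi\,[1-\chi_j/(2j+1)]=\beta(j)$, with $\beta$ as in (1.2). By Schur's lemma,

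$$\int d\varpi(v)\,(T_{1,v}-1)=-\beta(L),\qquad\int d\varpi(q)\,(T_{q,1}-1)=-\beta(J).\tag{6.6}$$

### 6.3 The sunsets of genus one

These diagrams are cut off at momenta of order $\ell^{-1/2}$, rather than $\ell^{-1}$. We therefore put $p(a)=\ell^{-1/2}\xi$ and $p(b)=\ell^{-1/2}\zeta$. At fixed $\xi,\zeta$, equation (2.1) shows that for each of the three diagrams

$$p(q)\to\pm2\,\xi\times\zeta,\qquad O\to1,\qquad d\nu\to d\nu_*=\frac{d^3\xi\,d^3\zeta}{(2\pi)^6\,\xi^2\zeta^2(\xi+\zeta)^2}.\tag{6.7}$$

Introduce $t=|\xi|$ and $y=2|\zeta_\perp|/|\xi|$, where $\zeta_\perp$ is orthogonal to $\xi$. Integrate out the angles and the component of $\zeta$ along $\xi$, using

$$\int\frac{dx}{(x^2+\rho^2)((x+1)^2+\rho^2)}=\frac{2\pi}{\rho(1+4\rho^2)}.$$

The result is

$$d\nu_*=\frac1{8\pi^3}\frac{dt}t\frac{dy}{1+y^2},\qquad|q|=t^2y.\tag{6.8}$$

By rotational invariance, the limiting distribution of the momentum shift is therefore

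$$\frac1{32\pi^2}\,\frac{d^3q}{4\pi|q|^3}.\tag{6.9}$$

We must control the convergence in (6.7), in particular for large, nearly commuting $a$ and $b$. Consider the shell $\mathcal D_M=\{M\le\max(|a|,|b|)<2M\}$, which is empty unless $M\le1/\ell$. On it, $|a|,|b|,|ab|\le4M$, and two of the three are at least $M/2$. From $C\le|g|^{-2}$ and (2.3),

$$\int_{\mathcal D_M}da\,db\,[C(a)C(b)C(ab)]^{4/3}\lesssim M^{-16/3}M^{1/3}M^3=M^{-2}.$$

Hölder's inequality then gives, for $F\ge0$,

$$\int_{\mathcal D_M}F\,d\nu\lesssim\Big(M^{-6}\int_{\mathcal D_M}F^4\,da\,db\Big)^{1/4}.\tag{6.10}$$

In particular $\nu(\mathcal D_M)\lesssim1$. On a fixed shell in $(\xi,\zeta)$, the same bound shows that the densities are uniformly integrable. They therefore converge there in $L^1$.

Let $z=\ell^2|p(a)\times p(b)|$. For unit quaternions $|ab-ba|=2z$, so all three commutators have $w=1-2z^2$. Since $z\le\ell|a|$,

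$$|q|=\frac2\ell\,z\sqrt{1-z^2}\ \ge\ 2\ell\,|a|\,|b|\,w(a)\sin\varphi,$$

where $\varphi$ is the angle between $p(a)$ and $p(b)$. For $0<\eta<1/4$, the functions $w^{-4\eta}$ and $(\sin\varphi)^{-4\eta}$ are integrable. Thus (6.10) yields

$$\int_{\mathcal D_M}|q|^{-\eta}\,d\nu\lesssim(\ell M^2)^{-\eta}.\tag{6.11}$$

For $\ell M^2\le1$ we have instead the pointwise bound

$$|q|+\|O-1\|\lesssim\ell M^2+\ell M\lesssim(\ell M^2)^{1/2}.\tag{6.12}$$

We can now evaluate $N'=\nu(|q|\le6)$. The threshold $6m$ is chosen only to simplify the constants. Let $M_0=(6/\ell)^{1/2}$. By (6.5), $\nu(|a|>M_0)=\frac1{16\pi^2}\log\frac{2}{\ell M_0}+o(1)$. With (6.4) this gives

$$\nu(|a|\le M_0)=\frac1{16\pi^2}\log\frac{M_0}3+o(1).$$

The difference $\mathbf 1_{|q|\le6}-\mathbf 1_{|a|\le M_0}$ vanishes on shells with small $\ell M^2$. On shells with large $\ell M^2$, the two terms are bounded by (6.11) and by $(M_0/M)^{3/4}$, the latter from (6.10). These bounds are summable over dyadic $M$. So the integral of the difference converges to

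$$\int d\nu_*\,(\mathbf 1_{t^2y\le6}-\mathbf 1_{t^2\le6})=-\frac1{16\pi^3}\int_0^\infty\frac{\log y}{1+y^2}\,dy=0.$$

We conclude that

$$N'=\frac1{32\pi^2}\log\frac2{3\ell m}+o(1).\tag{6.13}$$

A genus-one sunset thus has half the logarithm of the planar one. The remainder is governed by (6.9), whose subtracted Fourier transform is

$$\int\frac{d^3q}{4\pi|q|^3}\big(e^{iq\cdot x}-\mathbf 1_{|q|\le6m}\big)=1-\gamma-\log(6m|x|)=-\log\frac{|x|}{r_0}.\tag{6.14}$$

## 7 The anomaly to all orders

In this section we prove (B), in a form that includes the counterterm cancelling the anomaly. For real $\kappa_1,\kappa_2$, take

$$Z=\frac1{16\pi^2}\Big[\frac34\log\frac2{3\ell m}-\kappa_1\beta(L)-\kappa_2\big(\beta(J)+\log3\ell m\big)\Big].\tag{7.1}$$

**All Green functions then converge to those of the $\phi^4_3$ theory of section 5, with the additional term $\frac12(\phi,\mathcal A\phi)$ in the action, where**

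$$\mathcal A=\frac{\lambda^2}{96\pi^2}\Big[\Big(\frac13-\kappa_1\Big)\beta(L)+\Big(\frac14-\kappa_2\Big)\log\frac{|x|}{r_0}\Big].\tag{7.2}$$

Insertions of the unbounded operator $\mathcal A$ are defined by the integrals (6.6) and (6.14). The proof shows that they converge absolutely in every diagram.

### 7.1 Decomposition of the two-valent vertex

Put $D_{q,v}=T_{q,v}-\mathbf 1_{|q|\le6}$. By (6.4) and (6.13), the constant left over when every $T$ in $\Sigma^0$ is replaced by $D$ is

$$\frac12(N+N')=\frac3{64\pi^2}\log\frac2{3\ell}+o(1).$$

Also $\varpi(|q|>6)=-\log3\ell+o(1)$. Using (6.6), we obtain

$$\begin{aligned}\Sigma-Z={}&\frac16\sum_\pi R_\pi+\frac13\int d\nu\,D_{1,a}+\frac16\sum_{\pi\ \text{of genus one}}\int d\nu\,D_{q_\pi,v_\pi}\\&-\frac{\kappa_1}{16\pi^2}\int d\varpi(v)\,D_{1,v}-\frac{\kappa_2}{16\pi^2}\int d\varpi(q)\,D_{q,1}+o(1),\end{aligned}\tag{7.3}$$

where $o(1)$ is a multiple of the identity. Define

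$$\varrho=|q|+\|O-1\|,\qquad\tau=\min(\varrho,\langle q\rangle^{-1}).$$

Each $D$-integral in (7.3) can be written with a density $n_\ell(\omega)$ on a parameter space independent of $\ell$, with two properties:

1. For almost every $\omega$, the pair $(p(q),O)$ converges to a limit with $|q|\ne6$, and $n_\ell(\omega)$ converges.
2. For each $0<\eta<1/4$, the function $n_\ell\,\tau^\eta$ converges in $L^1$.

For the two integrals over rotations, take $\omega=(\theta,\Omega)$ and use (6.5) with $\tau\le2\theta$. For the genus-one terms, take $\omega=(\xi,\zeta)$. We have $L^1$ convergence on each fixed shell, while (6.11) and (6.12) make the tails uniformly small. For the last integral, take $\omega=p(q)$. Here $w\to1$ uniformly on bounded sets, $\tau\le|q|$ controls the origin, and $\int_{|q|>M}|q|^{-\eta}d\varpi\lesssim M^{-\eta}$.

### 7.2 Dependence of a diagram on one insertion

Consider the amplitude $A_\ell$ of section 4, and a $T$-vertex $s$ with parameters $(q,O)$. Let $\Delta_sA_\ell$ denote the amplitude with $T_{q,O}$ at $s$ replaced by $D_{q,O}$. We claim that, for some $0<\eta\le\sigma$ depending only on the diagram,

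$$|\Delta_sA_\ell|\lesssim\tau_s^{\,\eta},\tag{7.4}$$

uniformly in the parameters of all other $T$-vertices.

The momenta $h,h'$ on the two sides of $s$ satisfy $|q|\le|h|+|h'|$. So (4.4) gives $|\Delta_sA_\ell|\lesssim\langle q\rangle^{-\sigma}$. It remains to prove the bound $\varrho^\eta$ when $\varrho\le1$.

Work with the cut-off amplitude $A_\ell^\Lambda$. Fix a rooted spanning tree and all independent variables, including the pairs $(a,b)$ at the $R$-vertices. Replacing $T_{q,O}$ by 1 changes only the momenta on the path from $s$ to the root. By (6.1), the first of them moves by a distance $\lesssim\varrho\Lambda$, for either orientation of $s$. Each later one is obtained from its predecessor by inversion and by multiplication with unchanged elements. By bi-invariance, it moves by the same distance.

If either integrand is non-zero, all line momenta in both are $O(\Lambda)$. The propagators, cut-offs and test functions are bounded and Lipschitz, uniformly for small $\ell$. In Euclidean signature $\ell\lesssim\langle g\rangle^{-1}$ for every $g$. Hence (2.6) bounds both $k$ and its Lipschitz constant in $h$ by a multiple of the integrable function $\Lambda^4\langle a\rangle^{-2}\langle b\rangle^{-2}\langle ab\rangle^{-3}$.

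The independent line momenta fill a volume bounded by a power of $\Lambda$. So the two cut-off amplitudes differ by $\lesssim\varrho\Lambda^K$, for some $K\geq 1$ depending on the diagram. With (4.5),

$$|\Delta_sA_\ell|\lesssim\varrho\Lambda^K+\Lambda^{-\sigma}.$$

The choice $\Lambda=\varrho^{-1/(K+\sigma)}$ proves (7.4).

### 7.3 Passage to the limit

Expand every two-valent vertex by (7.3). A term with $n$ of the $D$-integrals has the form

$$\int\prod_{s=1}^n n_{\ell,s}(\omega_s)\,d\omega_s\;\Delta_1\cdots\Delta_nA_\ell.\tag{7.5}$$

For any chosen $s$, expanding the other differences writes $\Delta_1\cdots\Delta_nA_\ell$ as a sum of at most $2^{n-1}$ terms of the type (7.4). Therefore

$$|\Delta_1\cdots\Delta_nA_\ell|\lesssim\min_s\tau_s^{\,\eta}\le\prod_s\tau_s^{\,\eta/n}.$$

By property 2, the integrand of (7.5) is dominated by functions that converge in $L^1$. By property 1 and (4.7), it converges almost everywhere. The generalised dominated convergence theorem shows that (7.5) tends to the corresponding absolutely convergent integral at $\ell=0$. Terms containing an $o(1)$ factor vanish, since the rest of the diagram stays bounded.

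The limiting measures are given by (6.5), (6.9) and $d\varpi(q)\to d^3q/(4\pi|q|^3)$. By (6.6) and (6.14), the $D$-terms of (7.3) therefore become

$$-\frac1{16\pi^2}\Big[\frac13\beta(L)+\frac14\log\frac{|x|}{r_0}-\kappa_1\beta(L)-\kappa_2\log\frac{|x|}{r_0}\Big].$$

Multiplied by $\lambda^2/6$, this is the vertex $-\mathcal A$. The $R$-terms give the ordinary subtracted sunset (4.8). This proves (7.2), and $\kappa_1=\kappa_2=0$ gives (B).

At order $\lambda^2$ the limiting two-point function contains $-C\mathcal AC$. The operator $\beta(L)$ commutes with $p^2$, whereas $\log|x|$ does not. Moreover $\beta(L)$ is not a function of $p$, since it is non-zero but annihilates all radial functions. So the limit is translation invariant if and only if $\kappa_1=\frac13$ and $\kappa_2=\frac14$. For these values, the complete operator added to $p^2+m^2$, including Wick ordering, is

$$-\frac\lambda6(2t_0+t_L)+\frac{\lambda^2}{96\pi^2}\Big[\log\frac{2^{3/4}}{3\ell m}-\frac13\beta(L)-\frac14\beta(J)\Big].\tag{7.6}$$

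As a check, the coefficient $\lambda^2/96\pi^2$ of the logarithm is the familiar one of ordinary $\phi^4_3$ theory.

## 8 Summary and discussions

We have followed the violation of momentum conservation found in [1] through all orders of perturbation theory. Only the tadpole and the sunset contribute to it in the commutative limit. Two quadratic counterterms remove it, given in Euclidean signature by (7.6), and the limit is then ordinary $\phi^4_3$ theory.

The second counterterm cannot be replaced by a mass shift. If one tries, the anomaly (1.1) remains. Its first term has the same origin as the fuzzy-sphere anomaly of [10]. Its second term has no counterpart at one loop. It comes from the genus-one sunsets at loop momenta of order $\ell^{-1/2}$, and it makes the mass depend on the distance from the origin. As a result, not even $p^2$ is conserved in the limit.

Our statements hold order by order in $\lambda$, and we have not constructed the limit non-perturbatively. Translational symmetry is restored as $\ell\to0$, and not at finite $\ell$ as intended by the tensor fields of [1]. In Lorentzian signature the counterterms depend on $\epsilon$ and are not boost invariant. We have not shown that the limits $\ell\to0$ and $\epsilon\to0$ can be exchanged, nor computed the Lorentzian form of (1.1). These questions remain open.
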